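\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\hC}{\hat{\mathcal C}}\newcommand{\hd}{\hat\delta}
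\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathfrak d}
\newcommand{\osc}[1]{\lfloor #1\rfloor}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Fractional Averaging for SPDEs:\\ Ergodic Criterion, Optimal Rates, and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study evolution equations in a fast random environment, driven by a fractional Brownian motion with Hurst parameter $H>\frac12$. The semigroup is only strongly continuous and the environment only measurable. Under a tightness condition, which cannot be omitted, we prove that averaging holds if and only if the coefficients obey the weak law of large numbers. If the environment mixes at rate $t^{-\rho}$ and the coefficients are bounded, the $L^p$-error is $O(\eps^{(H-\frac12)\wedge\frac\rho p})$ for $\rho\ne p(H-\frac12)$, and this exponent is optimal. We also obtain convergence, and in the parabolic case the same rate, for fully coupled systems with dissipative fast dynamics.
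\end{abstract}

\tableofcontents

\section{Introduction}

{\bf A.} Fractional averaging describes how a system forced by noise with long memory responds to a rapidly changing environment. Let $A$ generate a strongly continuous semigroup $(S_t)$ on a Hilbert space $\cH$. Let $B$ be a fractional Brownian motion (fBm) in a Hilbert space $\cK$, with trace-class covariance $Q$ and Hurst parameter $H\in(\frac12,1)$, and let $Y$ be independent of $B$. We compare the equations
\begin{align}
dX^\eps_t&=\big(AX_t^\eps+f(X_t^\eps,Y_{t/\eps})\big)\,dt+g(X_t^\eps,Y_{t/\eps})\,dB_t,\label{eq:slow}\\
d\bar X_t&=\big(A\bar X_t+\bar f(\bar X_t)\big)\,dt+\bar g(\bar X_t)\,dB_t,\label{eq:avg}
\end{align}
started from the same $X_0$. Hairer and Li \cite{HL20} discovered that, in finite dimensions, $X^\eps\to\bar X$ in probability, where $\bar f,\bar g$ are the plain averages of $f,g$. Li and Sieber \cite[Theorem 6.3]{LS} carried this over to SPDEs. They assume that $S$ is analytic, that $Y$ is H\"older continuous of order greater than $1-H$, and that the coefficients are Lipschitz in $y$. Moreover, $Y$ must be a polynomially mixing Markov process or solve a suitable fractional SDE. Their conclusion is convergence in probability, without a rate. We remove these assumptions, determine when averaging holds, and find its speed.

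{\bf B.} Our first result is a solution theory which needs no time regularity of the coefficients and no smoothing by the semigroup (Theorem \ref{thm:wp}). The difficulty in infinite dimensions is that Kolmogorov's criterion does not apply to the random field $x\mapsto\int g(x,Y_{r/\eps})\,dB_r$. In \cite{LS} it is overcome by a mild form of L\^e's stochastic sewing lemma \cite{Le}. We use instead that a dyadic sewing argument evaluates the field at only countably many adapted points. After normalisation, all the integrals which occur are dominated by one random variable with Gaussian tails. That variable depends on the solution, but its tail bound does not. One can then argue almost as for Young equations, even with path-dependent coefficients.

{\bf C.} Our main results are Theorems \ref{thm:main} and \ref{thm:rate}. The first states that, under a tightness condition, $X^\eps\to\bar X$ for all initial data \emph{if and only if}
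\[
\frac1t\int_0^tf(x,Y_s)\,ds\to\bar f(x),\qquad\frac1t\int_0^tg(x,Y_s)\,ds\to\bar g(x)
\]
weakly, in probability, for each $x$. The convergence then holds in every $L^p$ and in every mild H\"older norm of order below $H$. This covers all stationary ergodic environments, including jump processes and quasi-periodic motions, and it covers wave and Schr\"odinger groups. The second theorem states that, for bounded coefficients and an environment mixing at rate $t^{-\rho}$,
\[
\Big\|\sup_{t\le1}\|X_t^\eps-\bar X_t\|\Big\|_{L^p}\lesssim\eps^{(H-\frac12)\wedge\frac\rho p},\qquad p\ge2,\quad\rho\ne p(H-\tfrac12).
\]
Neither of the two exponents can be improved (Example \ref{ex:sharp}).

{\bf D.} As an application of the path-dependent theory, we let the slow variable act back on the fast one. Theorem \ref{thm:feedback} is an averaging principle for fully coupled SPDEs whose fast component is dissipative and forced by an arbitrary stationary ergodic process. The coefficient of $dB$ may depend on both components. If the forcing is mixing and the slow equation is parabolic, the rate above persists.

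{\bf E.} In finite dimensions, feedback was treated without rates in \cite{HL20,LS2}. The scale $\eps^{H-1/2}$ is known from the homogenisation theorem of Hairer and Li \cite{HL22} and the fluctuation theorem of Li, Piernot, Sobczak and Ying \cite{LPSY}, both for SDEs. The strong order $\frac12$ of He, Mao, Sun and Xie \cite{HMSX} and of Long \cite{Long} concerns SDEs in which $g$ does not depend on the fast variable. The same restriction on $g$ is made by Pei, Schmalfu{\ss} and Xu \cite{PSX}, who prove almost sure averaging for coupled evolution equations. We know of no earlier necessary and sufficient condition for fractional averaging. Nor do we know of a rate, or of a result with feedback, for SPDEs in which $g$ depends on both variables. We do not prove almost sure convergence, and we do not cover the non-dissipative fast dynamics of \cite{HL20,LS2}.

Several tools are borrowed. The mixed Wiener--Young integral and the comparison of solutions through a residual come from \cite{HL20,LS}, mild increments from Gubinelli and Tindel \cite{GT}, and the use of Euler schemes from Davie \cite{Davie}. Theorem \ref{thm:cont} is a fractional analogue of the continuity theorem of Krasnosel'skii and Krein \cite{KK}. Lemma \ref{lem:rio} is a continuous-time version of inequalities of Rio \cite{Rio} and of Dedecker and Merlev\`ede \cite{DM}.

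\section{Sewing along Adapted Paths}

\subsection{Preliminaries}

Hilbert spaces are real and separable. After rescaling time we work on $[0,1]$, and we put $M=\sup_{t\le1}\|S_t\|$. Replacing $\cK$ by the closure of the range of $Q$, we assume that $Q$ is injective. Constants $c,C$, and those hidden in $\lesssim$, never depend on $\eps\in(0,1]$.

For a continuous path $x:[0,1]\to\cH$ we write $\hd x_{s,t}=x_t-S_{t-s}x_s$ and
\[
\|x\|_t=\sup_{r\le t}\|x_r\|,\qquad\osc x_{[s,t]}=\sup_{s\le r\le t}\|\hd x_{s,r}\|,\qquad[x]_\alpha=\sup_{s<t}\frac{\|\hd x_{s,t}\|}{(t-s)^\alpha}.
\]
The mild H\"older space $\hC^\alpha$ carries the norm $\|x_0\|+[x]_\alpha$. The path \emph{frozen at time $u$} is given by $x^{[u]}_r=x_r$ for $r\le u$ and $x^{[u]}_r=S_{r-u}x_u$ for $r\ge u$. Freezing is linear and, for $u\le m$,
\begin{equation}\label{eq:freeze}
\|x^{[u]}\|_1\le M\|x\|_u,\qquad[x^{[u]}]_\alpha\le M[x]_\alpha,\qquad\|x^{[m]}-x^{[u]}\|_1\le M\osc x_{[u,m]}.
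\end{equation}

The letters $I,J,J'$ denote dyadic subintervals of $[0,1]$. A sum over $J\subset I$ runs over all generations, so $\sum_{J\subset I}|J|^\mu\lesssim|I|^\mu$ for $\mu>1$. An interval with dyadic endpoints is a union of dyadic intervals, at most two of each length. Since $\hd x_{s,t}=S_{t-m}\hd x_{s,m}+\hd x_{m,t}$, this gives
\begin{equation}\label{eq:chain}
[x]_\alpha\lesssim\sup_J\frac{\|\hd x_J\|}{|J|^\alpha},\qquad\osc x_I\lesssim\sum_{n\ge0}\ \max_{J\subset I,\,|J|=2^{-n}|I|}\|\hd x_J\|.
\end{equation}
We use two consequences for continuous processes. First, bounding maxima by $\ell^p$-norms, we have for every event $E$ and $\frac1\beta<p\le\infty$
\begin{equation}\label{eq:chainp}
\big\|\osc Z_I\big\|_{L^p(E)}\lesssim|I|^\beta\sup_{J\subset I}\frac{\|\hd Z_J\|_{L^p(E)}}{|J|^\beta}.
\end{equation}
For $0<a<\beta-\frac1p$, the norm $\|[Z]_a\|_{L^p(E)}$ is bounded in the same way, with $I=[0,1]$. Second:
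\begin{itemize}
\item[$(\ast)$] If $[Z^n]_\alpha$ is bounded in probability and $\hd Z^n_J\to0$ in probability for each $J$, then $[Z^n]_a\to0$ in probability for all $a<\alpha$.
\end{itemize}

\subsection{Mixed Wiener--Young Integrals}

We realise $B$ through the Mandelbrot--van Ness formula \cite{MvN},
\[
B_t-B_s=c_H\int_{-\infty}^t\int_{s\vee w}^t(r-w)^{H-\frac32}\,dr\,dW_w,
\]
where $W$ is a two-sided $Q$-Wiener process. Let $\cW=\sigma(W)$, and let $\cG$ be a $\sigma$-field independent of $\cW$ which carries the whole environment. Let $\cF_t$ be the completed $\sigma$-field generated by $\cG$ and the increments of $W$ before time $t$. Initial conditions are $\cF_0$-measurable and have moments of all orders.

An \emph{integrand on $[u,v]$} is a map $h:[u,v]\times\Omega\to L(\cK,\cH)$ such that each $hk$, $k\in\cK$, is $\mathcal B\otimes\cF_u$-measurable and $\sup_r\|h_r\|\le N$ for a finite $\cF_u$-measurable $N$. We call $N$ a \emph{bound} for $h$. Following \cite{HL20,LS}, we set
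\begin{gather}
\int_u^vh_r\dd B_r=\int_u^vh_r\psi^u_r\,dr+\int_u^v(Kh)_w\,dW_w,\label{eq:mixed}\\
\psi_r^u=c_H\int_{-\infty}^u(r-w)^{H-\frac32}\,dW_w,\qquad(Kh)_w=c_H\int_w^v(r-w)^{H-\frac32}h_r\,dr.\notag
\end{gather}
This integral is linear over $\cF_u$-measurable scalars and commutes with bounded operators. By the stochastic Fubini theorem it is additive in the interval and equals $h(B_v-B_u)$ if $h$ is constant in time. For $\cG$-measurable $h$ it is, given $\cG$, the Wiener integral against $B$.

\begin{lemma}\label{lem:int}
\begin{enumerate}[label=(\roman*)]
\item If $h$ has bound $N$, then $\|\int_u^vh\dd B\|\le N\xi\,(v-u)^H$, where $\E[e^{c\xi^2}|\cG]\le2$ and $c=c(H,Q)>0$.
\item Let $h^n$ have a common bound, and suppose that $\int_s^th^n_rk\,dr\to0$ in probability for all $k\in\cK$ and $[s,t]\subset[u,v]$. Then $\int_u^vh^n\dd B\to0$ in probability.
\end{enumerate}
\end{lemma}

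\begin{proof}
Dividing by the bound, we may assume $N=1$.

(i) The vector $\psi_r^u$ is Gaussian and independent of $\cG$, and $\|\psi^u_r\|_{L^q}\le C\sqrt q\,(r-u)^{H-1}$ with $C$ independent of $q\ge2$. So the first term of \eqref{eq:mixed} has conditional $L^q$-norm at most $C\sqrt q\,(v-u)^H$. Given $\cF_u$, the second term is a centred Gaussian vector with second moment
\[
\int_u^v\|(Kh)_wQ^{1/2}\|^2_{\rm HS}\,dw\lesssim(v-u)^{2H},
\]
so it obeys the same estimate. These moment bounds imply the claim.

(ii) The maps $\psi\mapsto\int h_r^n\psi_r\,dr$ are contractions from $L^1([u,v];\cK)$ to $\cH$, and they tend to zero in probability on step functions. By density they do so at every $\psi$. Approximating by simple random variables, the same holds at every random $\psi$. This handles the first term of \eqref{eq:mixed} and shows that $(Kh^n)_wk\to0$ in probability. By dominated convergence, $\E\int\|(Kh^n)_wQ^{1/2}\|_{\rm HS}^2\,dw\to0$, which handles the second.
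\end{proof}

\begin{corollary}\label{cor:Lambda}
Fix $\alpha<H$ and $j\in\mathbb N$. Attach to each dyadic $J$ at most $j$ integrands on subintervals of $J$. There is a random variable $\Lambda\ge1$ such that each of them, with its bound $N$, satisfies
\[
\Big\|\int h\dd B\Big\|\le\Lambda N|J|^\alpha,\qquad\text{and}\qquad\Prob(\Lambda>z\,|\,\cG)\le Ce^{-cz^2}.
\]
The constants $c,C$ depend only on $H,Q,\alpha,j$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the supremum of $1$ and the variables $|J|^{H-\alpha}\xi$. For $z\ge1$, the probability is at most $\sum_n2j\,2^n\exp(-cz^24^{n(H-\alpha)})$.
\end{proof}

From now on $\Lambda$ denotes such a variable, chosen for the integrals at hand.

\subsection{The Stochastic Convolution}

Fix $L>0$ and $\gamma\in(\frac1H-1,1]$. A map $\varphi$ from a seminormed space to a normed space is \emph{Lipschitz} if it has Lipschitz constant $L$ and $\|\varphi(0)\|\le L$. It is \emph{regular} if, in addition,
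\begin{multline}\label{eq:four}
\|\varphi(x^1)-\varphi(x^2)-\varphi(x^3)+\varphi(x^4)\|\\
\le L\|x^1-x^2-x^3+x^4\|+L\|x^1-x^2\|\big(\|x^1-x^3\|+\|x^2-x^4\|\big)^\gamma.
\end{multline}
By the mean value formula, a map with bounded and $\gamma$-H\"older derivative is regular for some $L$. Both properties are preserved by averaging.

A pair of coefficients $F(t,x)\in\cH$, $G(t,x)\in L(\cK,\cH)$, defined for continuous \emph{paths} $x$, is \emph{admissible} if:
\begin{itemize}
\item $F(\cdot,x)$ and $G(\cdot,x)k$ are $\mathcal B\otimes\cG$-measurable;
\item for every $(t,\omega)$, $F(t,\cdot)$ is Lipschitz and $G(t,\cdot)$ is regular for the seminorm $\|\cdot\|_t$.
\end{itemize}
We call the pair \emph{bounded} if also $\|F\|,\|G\|\le L$. For an adapted continuous process $X$, define the germ
\[
\Xi_{u,v}=\Xi_{u,v}(G,X)=\int_u^vS_{v-r}G(r,X^{[u]})\dd B_r.
\]
The semigroup is kept inside the integral, and the solution is frozen along the linear flow. For $u<m<v$ we therefore have
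\begin{equation}\label{eq:Delta}
S_{v-m}\Xi_{u,m}+\Xi_{m,v}-\Xi_{u,v}=\int_m^vS_{v-r}\big(G(r,X^{[m]})-G(r,X^{[u]})\big)\dd B_r,
\end{equation}
with no commutator between $S$ and $G$. When $J=[u,v]$ and $m$ is its midpoint, we denote \eqref{eq:Delta} by $\Delta_J$. By \eqref{eq:freeze} and Corollary \ref{cor:Lambda}, for any $\alpha<H$,
\begin{equation}\label{eq:germ}
\|\Xi_J\|\lesssim\Lambda|J|^\alpha(1+\|X\|_u),\qquad\|\Delta_J\|\lesssim\Lambda|J|^\alpha\osc X_J.
\end{equation}

\begin{proposition}\label{prop:conv}
Let $X$ be adapted with paths in $\hC^a$, $a>\frac12$. There is an adapted process $\cI=\cI(G,X)$ with $\cI_0=0$ such that
\[
\hd\cI_{s,t}=\lim_{|P|\to0}\sum_{[u,v]\in P}S_{t-v}\Xi_{u,v}
\]
in probability, along arbitrary partitions of $[s,t]$. For dyadic $I=[s,t]$, almost surely,
\begin{equation}\label{eq:series}
\hd\cI_I=\Xi_I+\sum_{J=[u,v]\subset I}S_{t-v}\Delta_J.
\end{equation}
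Moreover, $[\cI]_\alpha\lesssim\Lambda(1+\|X\|_1+[X]_a)$ for each $\alpha\in(\frac12,H)$.
\end{proposition}

\begin{proof}
Let $E=\{\|X_0\|+[X]_a\le N\}$. By Lemma \ref{lem:int}(i), \eqref{eq:Delta} is $O((v-u)^{a+H})$ in $L^2(E)$, and $a+H>1$. We apply the sewing lemma \cite{Gub,FdLP} to $S_{t-v}\Xi_{u,v}$ in the Banach space $L^2(E;\cH)$. The Riemann sums converge, and their limits are mildly additive and $O((t-s)^H)$ in $L^2(E)$. Now let $N\to\infty$.

Telescoping the dyadic sums gives \eqref{eq:series}, which converges absolutely by \eqref{eq:germ}. Chaining gives the H\"older bound at dyadic times. The formula $\cI_t=\lim_{s\uparrow t}S_{t-s}\cI_s$, with $s$ dyadic, then defines a continuous modification with the same bound.
\end{proof}

\begin{lemma}\label{lem:germ}
Let $G_n,G_n'$ be admissible, and let $X^n,X'^n$ be adapted and bounded in probability in $\hC^a$, $a>\frac12$. If $\Xi_J(G_n,X^n)-\Xi_J(G'_n,X'^n)\to0$ in probability for each $J$, then $[\cI(G_n,X^n)-\cI(G_n',X'^n)]_\alpha\to0$ in probability for all $\alpha<H$.
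\end{lemma}

\begin{proof}
Take $\alpha>\frac12$. By \eqref{eq:germ} and \eqref{eq:series}, $\hd\cI_I(G_n,X^n)$ differs from its Riemann sum of mesh $2^{-j}$ by at most $C\Lambda[X^n]_a2^{-j(\alpha+a-1)}$. This is small in probability, uniformly in $n$, and likewise for the second sequence. So the difference of the two increments over $I$ tends to zero. Now apply $(\ast)$.
\end{proof}

\begin{definition}
A \emph{solution} of $dX=(AX+F(t,X))\,dt+G(t,X)\,dB$ is an adapted process with paths in $\hC^a$ for some $a>\frac12$ such that
\begin{equation}\label{eq:mild}
X_t=S_tX_0+\int_0^tS_{t-r}F(r,X)\,dr+\cI_t(G,X).
\end{equation}
By Proposition \ref{prop:conv}, its paths then lie in $\hC^\alpha$ for all $\alpha<H$.
\end{definition}

\begin{remark}\label{rem:young}
This extends the pathwise notion of \cite{LS}. Let $S$ be analytic, with interpolation spaces $\cH_\kappa$. Let $G(t,x)=g(t,x_t)$ be Lipschitz in $x$ and $a$-H\"older in $t$, where $1-H<a\le\frac12$. Let $X$ be adapted with paths in $\hC^\alpha$, $1-a<\alpha<H$. Telescoping along the times $u(1-2^{-j})$ gives $\|X_u\|_{\cH_a}\lesssim u^{-a}(\|X_0\|+[X]_\alpha)$. Hence, for $r\in[u,v]$,
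\[
S_{v-r}g(r,S_{r-u}X_u)-S_{v-u}g(u,X_u)=O\big(1\wedge((v-u)/u)^a\big)\quad\text{in }L(\cK,\cH_{-a}).
\]
By Corollary \ref{cor:Lambda}, the Riemann sums of mesh $2^{-n}$ built from $\Xi_{u,v}$ and from $S_{v-u}g(u,X_u)(B_v-B_u)$ differ by $O(2^{-n(\alpha+a-1)})$ in $\cH_{-a}$. So $\cI$ agrees with the Young convolution.
\end{remark}

\section{Well-Posedness and Stability}

In this section $\alpha\in(\frac1{1+\gamma},H)$. In particular $\alpha>\frac12$.

\begin{lemma}\label{lem:apriori}
Let $X$ be a solution. For every dyadic $I=[s,t]$ with $\Lambda|I|^\alpha\le c$,
\begin{equation}\label{eq:local}
\osc X_I\lesssim\Lambda|I|^\alpha(1+\|X\|_t).
\end{equation}
For bounded coefficients the factor $1+\|X\|_t$ can be omitted. Moreover,
\begin{equation}\label{eq:global}
\|X\|_1+[X]_\alpha\le(1+\|X_0\|)\exp(C\Lambda^{1/\alpha}).
\end{equation}
Since $1/\alpha<2$, all moments of the left-hand side are bounded uniformly over admissible coefficients.
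\end{lemma}

\begin{proof}
Let $D=\sup_{J\subset I}|J|^{-\alpha}\|\hd X_J\|$, which is finite. By \eqref{eq:chain}, $\osc X_J\lesssim D|J|^\alpha$ for $J\subset I$. So \eqref{eq:germ}, \eqref{eq:series} and \eqref{eq:mild} give
\[
D\le C\Lambda(1+\|X\|_t)+C\Lambda|I|^\alpha D,
\]
without the factor $1+\|X\|_t$ in the bounded case. For small $c$ we absorb the last term and obtain \eqref{eq:local}.

Decreasing $c$, we get $\|X\|_t\le M\|X\|_s+\frac12(1+\|X\|_t)$. Iterating over $O(\Lambda^{1/\alpha})$ intervals bounds $\|X\|_1$. The bound on $[X]_\alpha$ follows from \eqref{eq:local} on short intervals and from $\|\hd X_J\|\lesssim\|X\|_1$ on long ones.
\end{proof}

Let $X,\bar X$ be solutions for admissible pairs $(F,G)$, $(\bar F,\bar G)$, with the same initial condition. Put $Z=X-\bar X$ and define the \emph{residual}
\begin{equation}\label{eq:R}
R_t=\int_0^tS_{t-r}(F-\bar F)(r,\bar X)\,dr+\cI_t(G,\bar X)-\cI_t(\bar G,\bar X).
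\end{equation}
It involves only the solution $\bar X$. Let $\cN=\Lambda$ if both pairs are bounded, and $\cN=\Lambda(1+\|X\|_1+\|\bar X\|_1)$ otherwise. The moments of $\cN$ are bounded uniformly over admissible coefficients.

\begin{proposition}\label{prop:stab}
Let $1-\alpha<\beta\le\alpha$ and $\frac1\beta<p\le\infty$. For every $N\ge1$ and every event $E\subset\{\cN\le N\}$,
\begin{equation}\label{eq:stab}
\sup_J\frac{\|\hd Z_J\|_{L^p(E)}}{|J|^\beta}\le\exp(CN^{1/\alpha})\sup_J\frac{\|\hd R_J\|_{L^p(E)}}{|J|^\beta}.
\end{equation}
In particular, $[Z]_\alpha\le\exp(C\cN^{1/\alpha})[R]_\alpha$ almost surely.
\end{proposition}

\begin{proof}
For $J=[u,v]$, apply \eqref{eq:four} to the paths $X^{[m]},\bar X^{[m]},X^{[u]},\bar X^{[u]}$. With \eqref{eq:freeze} and Corollary \ref{cor:Lambda}, this gives
\begin{align*}
\|\Xi_J(G,X)-\Xi_J(G,\bar X)\|&\lesssim\Lambda|J|^\alpha\|Z\|_v,\\
\|\Delta_J(G,X)-\Delta_J(G,\bar X)\|&\lesssim\Lambda|J|^\alpha\big(\osc Z_J+\|Z\|_v(\osc X_J+\osc{\bar X}_J)^\gamma\big).
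\end{align*}
Let $\ell$ be the largest dyadic length with $N\ell^\alpha\le\kappa$, where $\kappa<1$ is a small constant. On $E$, \eqref{eq:local} gives $\osc X_J+\osc{\bar X}_J\lesssim N|J|^\alpha$ whenever $|J|\le\ell$. Since $\alpha(1+\gamma)>1$, for such $J$ we have $\sum_{J'\subset J}(N|J'|^\alpha)^{1+\gamma}\lesssim N|J|^\alpha$. Thus \eqref{eq:series} and the Lipschitz property of $F$ give, on $E$,
\begin{equation}\label{eq:pathwise}
\|\hd Z_J\|\le\|\hd R_J\|+CN|J|^\alpha\|Z\|_v+CN\sum_{J'\subset J}|J'|^\alpha\osc Z_{J'}.
\end{equation}

Let $\mathfrak r$ be the supremum on the right of \eqref{eq:stab}, and let $\phi(t)=\big\|\|Z\|_t\big\|_{L^p(E)}$. For $I=[s,t]$ of length $\ell$, put
\[
D=\sup_{J\subset I}|J|^{-\beta}\|\hd Z_J\|_{L^p(E)}.
\]
Both $D$ and $\phi$ are finite by \eqref{eq:local}. We take $L^p(E)$-norms in \eqref{eq:pathwise} and use \eqref{eq:chainp} and $\alpha+\beta>1$. This yields
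\[
\ell^\beta D\le\ell^\beta\mathfrak r+C\kappa\big(\phi(t)+\ell^\beta D\big),\qquad\phi(t)\le M\phi(s)+C\ell^\beta D.
\]
For small $\kappa$ it follows that $\ell^\beta D+\phi(t)\le C(\phi(s)+\mathfrak r)$. Since $\phi(0)=0$, iteration over the $\ell^{-1}\lesssim N^{1/\alpha}$ intervals bounds $\phi(1)$ and every $D$ by $\exp(CN^{1/\alpha})\mathfrak r$. For $|J|>\ell$ we use $\|\hd Z_J\|\lesssim\|Z\|_1$. This proves \eqref{eq:stab}.

For the last assertion, take $p=\infty$, $\beta=\alpha$ and $E=\{\cN\le N,\ [R]_\alpha\le q\}$ with $N,q$ rational.
\end{proof}

\begin{theorem}\label{thm:wp}
For every strongly continuous semigroup, every admissible pair $(F,G)$ and every initial condition, \eqref{eq:mild} has a unique solution. It is $\cW$-measurable if $F,G,X_0$ are deterministic.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{prop:stab} with $R=0$.

For existence, let $t_j=j2^{-n}$ and $G_n(t,x)=G(t,x^{[t_j]})$ for $t\in[t_j,t_{j+1})$, and define $F_n$ likewise. These pairs are admissible with $L$ replaced by $LM^2$. For them, the right-hand side of \eqref{eq:mild} on $[0,t_{j+1}]$ depends only on $X^{[t_j]}$. So a solution $X^n$ is obtained by induction on $j$, and $(X^n)$ is bounded in $L^p(\Omega;\hC^\alpha)$ by Lemma \ref{lem:apriori}. Moreover,
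\[
\|(F_n-F)(t,x)\|+\|(G_n-G)(t,x)\|\lesssim2^{-n\alpha}[x]_\alpha.
\]
By Lemmas \ref{lem:int}(i) and \ref{lem:germ}, the residual of the pair $X^n,X^{n'}$ tends to zero in $\hC^\alpha$ in probability as $n,n'\to\infty$. By Proposition \ref{prop:stab}, $X^n$ converges in $\hC^\alpha$ in probability to some $X$. Finally, Lemma \ref{lem:germ} gives $\cI(G_n,X^n)\to\cI(G,X)$, so $X$ solves \eqref{eq:mild}. The measurability statement follows from the construction.
\end{proof}

\section{Oscillating Coefficients}

Let $(F^\eps,G^\eps)$ and $(\bar F,\bar G)$ be admissible with common constants $L,\gamma$. Let $X^\eps,\bar X$ be the solutions started from $X_0$, and let $R^\eps$ be the residual \eqref{eq:R}.

\subsection{Continuity under Weak Convergence in Time}

\begin{theorem}\label{thm:cont}
Suppose that, for all continuous paths $x$, all $k\in\cK$ and all $s<t$,
\begin{equation}\label{eq:weak}
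\int_s^tS_{t-r}(F^\eps-\bar F)(r,x)\,dr\to0,\qquad\int_s^tS_{t-r}(G^\eps-\bar G)(r,x)k\,dr\to0
\end{equation}
in probability. Then $X^\eps\to\bar X$ in $L^p(\Omega;\hC^\alpha)$ for all $p<\infty$ and $\alpha<H$.
\end{theorem}

\begin{proof}
The integrals in \eqref{eq:weak} are Lipschitz in $x$, uniformly in $\eps$, and the path space is separable. So \eqref{eq:weak} also holds for random $x$. Taking $x=\bar X^{[u]}$ in Lemma \ref{lem:int}(ii) shows that
\begin{equation}\label{eq:germconv}
\Xi_J(G^\eps,\bar X)-\Xi_J(\bar G,\bar X)\to0\quad\text{in probability for every }J.
\end{equation}
Lemma \ref{lem:germ} for the noise and $(\ast)$ for the drift give $[R^\eps]_\alpha\to0$ in probability. Proposition \ref{prop:stab} transfers this to $X^\eps-\bar X$. The uniform moment bounds of Lemma \ref{lem:apriori} upgrade the convergence to $L^p$.
\end{proof}

\subsection{Quantitative Estimates}

In this subsection $\bar F,\bar G,X_0$ are deterministic, and $(\cG_s)_{s\ge0}$ is a filtration contained in $\cG$.

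\begin{condition}\label{cond:M}
The coefficients $F^\eps(t,x)$ and $G^\eps(t,x)k$ are $\cG_{t/\eps}$-measurable, and there is a $\rho>0$ with the following property. For $r\le t$ and $\tau=(t-r)/\eps$, there is a $\cG_{r/\eps}$-measurable $\zeta\in[0,1]$ with $\E\zeta\lesssim(1+\tau)^{-\rho}$ such that
\begin{align*}
\big\|\E[D(t,x)\,|\,\cG_{r/\eps}]\big\|&\lesssim\Gamma\big(\zeta+(1+\tau)^{-1}\big),\\
\big\|\E[D(t,x)-D(t,x')\,|\,\cG_{r/\eps}]\big\|&\lesssim\Gamma\,\|x-x'\|_1\big(\zeta+(1+\tau)^{-1}\big).
\end{align*}
Here $D$ is $F^\eps-\bar F$ or $G^\eps-\bar G$, the paths $x=x^{[r]}$ and $x'=x'^{[r]}$ are arbitrary, and $\Gamma=1+\|x\|_1+\|x'\|_1$. Expectations of operators are taken in the strong sense.
\end{condition}

\begin{theorem}\label{thm:quant}
Assume Condition \ref{cond:M}. Let $p\ge2$, $\rho\ne p(H-\frac12)$ and $\theta=(H-\frac12)\wedge\frac\rho p$. If the coefficients are bounded, then
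\begin{equation}\label{eq:rate}
\Big\|\sup_{t\le1}\|X^\eps_t-\bar X_t\|\Big\|_{L^p}\lesssim\eps^\theta,\qquad\big\|[X^\eps-\bar X]_a\big\|_{L^p}\lesssim\eps^\theta\quad\text{for }0<a<H-\theta-\tfrac1p.
\end{equation}
Without boundedness, $\eps^{-\theta}\sup_{t\le1}\|X^\eps_t-\bar X_t\|$ is bounded in probability.
\end{theorem}

To reach the exponent $\rho/p$ exactly, we measure the noise and the environment in different norms. Put
\[
\|V\|_*=\E\big[\|V\|^{2p}\,|\,\cG\big]^{\frac1{2p}},\qquad\tn V=\big\|\|V\|_*\big\|_{L^p},\qquad\varrho(\tau)=(1+|\tau|)^{-(\frac{2\rho}p\wedge1)},
\]
and $\E_r=\E[\,\cdot\,|\,\cG_{r/\eps}\vee\cW]$.

\begin{lemma}\label{lem:rio}
Let $(V_t)_{t\in[u,v]}$ be a measurable process in a Hilbert space $\mathcal E$, with $V_t$ measurable for $\cG_{t/\eps}\vee\cW$. Suppose that, for some deterministic $q\in L^1([u,v])$ and all $r\le t$,
\[
\|V_t\|_*\le q_t,\qquad\big\|\|\E_rV_t\|_*\big\|_{L^{p/2}}\le q_t\,\varrho\big(\tfrac{t-r}\eps\big).
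\]
Then $\tn{\int_u^vV_t\,dt}^2\lesssim\int_u^v\int_u^vq_rq_t\,\varrho(\frac{t-r}\eps)\,dr\,dt$.
\end{lemma}

\begin{proof}
By independence we may regard $V_t$ as a $\cG_{t/\eps}$-measurable variable in $\mathfrak B=L^{2p}(\cW;\mathcal E)$. Then $\|\cdot\|_*$ is the norm of $\mathfrak B$, and $\E_r$ is conditioning on $\cG_{r/\eps}$.

The function $\Psi(z)=\|z\|_{\mathfrak B}^{2p}$ is $C^2$, with $\|D^j\Psi(z)\|\lesssim\|z\|^{2p-j}$ for $j=1,2$. Hence $\Phi=(\delta+\Psi)^{1/2}$ satisfies $D\Phi(0)=0$ and $\|D^2\Phi(z)\|\lesssim\|z\|^{p-2}$, uniformly in $\delta>0$. For $\Sigma_s=\int_u^sV_t\,dt$, two applications of the chain rule give
\[
\Phi(\Sigma_s)-\sqrt\delta=\int_u^s\int_u^tD^2\Phi(\Sigma_r)(V_r,V_t)\,dr\,dt.
\]
After taking expectations we may replace $V_t$ by $\E_rV_t$. H\"older's inequality and $\delta\to0$ yield
\[
\tn{\Sigma_s}^p\lesssim\sup_r\tn{\Sigma_r}^{p-2}\iint q_rq_t\,\varrho\big(\tfrac{t-r}\eps\big)\,dr\,dt.
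\]
Take the supremum over $s$, which is finite, and divide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $\beta=H-\theta\in[\frac12,H)$. If $p=2$ and $\beta=\frac12$, then $\rho>2H-1$, and we can increase $p$ slightly without changing $\theta$. So we may assume $\beta>\frac1p$. Choose $\alpha\in(\beta\vee\frac1{1+\gamma},H)$. Note that $\|\zeta+(1+\tau)^{-1}\|_{L^{p/2}}\lesssim\varrho(\tau)$. Since $\rho\ne p(H-\frac12)$,
\begin{equation}\label{eq:kernel}
\mathfrak e(\ell)^2:=\ell\int_0^\ell s^{2H-2}\varrho(s/\eps)\,ds\lesssim\eps^{2\theta}\ell^{2\beta}.
\end{equation}

\textbf{Step 1: One integral.} Let $h$ be an integrand on an interval $[u,v]$ of length $\ell$, with $h_t$ measurable for $\cG_{t/\eps}\vee\cW$. Suppose that, for some $\cW$-measurable $N$,
\begin{equation}\label{eq:hyp}
\|h_t\|\le N,\qquad\|\E_rh_t\|\le N\big(\zeta+(1+\tau)^{-1}\big),\qquad u\le r\le t\le v.
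\end{equation}
We claim that $\tn{\int_u^vh\dd B}\lesssim\|N\|_{L^{4p}}\mathfrak e(\ell)$. By homogeneity, let $\|N\|_{L^{4p}}=1$.

For the first term of \eqref{eq:mixed}, use Lemma \ref{lem:rio} with $V_t=h_t\psi_t^u$ and $q_t=C(t-u)^{H-1}$. Since $2q_rq_t\le q_r^2+q_t^2$, its squared norm is at most
\[
C\ell^{2H-1}\int_0^\ell\varrho(s/\eps)\,ds\le C\mathfrak e(\ell)^2.
\]
For the second term, apply Burkholder's inequality given $\cG$, then Minkowski's inequality, and then Lemma \ref{lem:rio} with $V_t=(t-w)^{H-3/2}h_tQ^{1/2}$ in the Hilbert--Schmidt operators. Its squared norm is at most a constant times
\[
\int_u^v\tn{(Kh)_wQ^{1/2}}^2\,dw\lesssim\int_u^v\!\!\int_u^v\varrho\big(\tfrac{t-r}\eps\big)\int_{-\infty}^{r\wedge t}(r-w)^{H-\frac32}(t-w)^{H-\frac32}\,dw\,dr\,dt.
\]
The inner integral equals $C|t-r|^{2H-2}$, so this is $\lesssim\mathfrak e(\ell)^2$. The claim follows. If $h$ is $\cH$-valued, the choice $V_t=h_t$ gives the same bound for $\int_u^vh_t\,dt$.

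\textbf{Step 2: The residual.} The stochastic part of $\hd R^\eps_I$ is given by \eqref{eq:series} with $G$ replaced by $G^\eps-\bar G$. Its drift part has the same expansion with $dr$ in place of $\mathfrak dB_r$, because $\|\bar X^{[u]}-\bar X\|_r\le\osc{\bar X}_{[u,r]}$.

Since $\bar X$ is $\cW$-measurable, we may substitute its frozen paths in Condition \ref{cond:M}. Thus \eqref{eq:hyp} holds with $N=C(1+\|\bar X\|_1)$ for the leading term, and with $N=C(1+\|\bar X\|_1)[\bar X]_\alpha|J|^\alpha$ for the term indexed by $J$. Step 1, \eqref{eq:kernel} and Lemma \ref{lem:apriori} give
\begin{equation}\label{eq:resrate}
\tn{\hd R_I^\eps}\lesssim\eps^\theta\Big(|I|^\beta+\sum_{J\subset I}|J|^{\alpha+\beta}\Big)\lesssim\eps^\theta|I|^\beta.
\end{equation}

\textbf{Step 3: Conclusion.} In the bounded case let $E_N=\{N-1<\Lambda\le N\}$, $N\in\mathbb N$. Corollary \ref{cor:Lambda} and the Cauchy--Schwarz inequality given $\cG$ show that
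\[
\|\hd R_J^\eps\|_{L^p(E_N)}\lesssim e^{-cN^2}\tn{\hd R_J^\eps}.
\]
We apply \eqref{eq:stab} on each $E_N$ and sum, using $\sum_N\exp(CN^{1/\alpha}-cN^2)<\infty$. This gives $\|\hd(X^\eps-\bar X)_J\|_{L^p}\lesssim\eps^\theta|J|^\beta$, and \eqref{eq:rate} follows from \eqref{eq:chainp}.

In general, \eqref{eq:stab} and \eqref{eq:chainp} on $E=\{\cN\le N\}$ give
\[
\Prob\big(\|X^\eps-\bar X\|_1>z\eps^\theta\big)\le\Prob(\cN>N)+C_Nz^{-p}.
\]
The first term is small for large $N$, uniformly in $\eps$.
\end{proof}

\section{Averaging in a Random Environment}

Let $Y$ be a jointly measurable, $\cG$-measurable process with values in a Polish space $\cY$.

\begin{condition}\label{cond:coef}
The maps $f(x,\cdot)$ and $g(x,\cdot)k$ are Borel. The maps $f(\cdot,y)$ and $\bar f$ are Lipschitz, and the maps $g(\cdot,y)$ and $\bar g$ are regular, with constants $L$ and $\gamma>\frac1H-1$ independent of $y$.
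\end{condition}

Under this condition, Theorem \ref{thm:wp} provides unique solutions of \eqref{eq:slow} and \eqref{eq:avg}.

\begin{condition}\label{cond:T}
One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $S_t$ is compact for every $t>0$.
\item For all $x,k$, and for $\varphi_s=f(x,Y_s)$ and $\varphi_s=g(x,Y_s)k$, the measures $\frac1t\int_0^t\Prob(\varphi_s\in\cdot)\,ds$, $t\ge1$, are tight on $\cH$.
\end{enumerate}
\end{condition}

Alternative (ii) is automatic if $\dim\cH<\infty$, if $Y$ is stationary, or if the law of $Y_t$ converges in total variation.

\begin{theorem}\label{thm:main}
Let $S$ be any strongly continuous semigroup, and assume Conditions \ref{cond:coef} and \ref{cond:T}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For all $x,e\in\cH$ and $k\in\cK$, in probability as $t\to\infty$,
\[
\frac1t\int_0^t\ip{f(x,Y_s),e}\,ds\to\ip{\bar f(x),e},\qquad\frac1t\int_0^t\ip{g(x,Y_s)k,e}\,ds\to\ip{\bar g(x)k,e}.
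\]
\item For every initial condition, $X^\eps\to\bar X$ in $L^p(\Omega;\hC^\alpha)$ for all $p<\infty$ and $\alpha<H$.
\item For every deterministic initial condition and every $t\in[0,1]$, $X_t^\eps\to\bar X_t$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $S$ be any strongly continuous semigroup, let $X_0$ be deterministic, and assume Condition \ref{cond:coef}. Suppose that, with $\cG_s=\sigma(Y_r:r\le s)$,
\begin{equation}\label{eq:mix}
\E\big\|\cL(Y_t\,|\,\cG_s)-\pi\big\|_{\rm TV}\lesssim(1+t-s)^{-\rho},\qquad0\le s\le t,
\end{equation}
for a probability measure $\pi$, and that $\bar f,\bar g$ are the $\pi$-averages of $f,g$. Let $p\ge2$, $\rho\ne p(H-\frac12)$ and $\theta=(H-\frac12)\wedge\frac\rho p$. Then $\eps^{-\theta}\sup_{t\le1}\|X_t^\eps-\bar X_t\|$ is bounded in probability. If $f$ and $g$ are bounded, then \eqref{eq:rate} holds.
\end{theorem}

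At $\rho=p(H-\frac12)$ one obtains every exponent below $H-\frac12$ by decreasing $\rho$.

\begin{remark}
The regularity in Condition \ref{cond:coef} follows, with $\gamma=1$, from the case $\alpha=0$ of \cite[Condition 6.1]{LS}. The boundedness of $f(0,\cdot)$ and $g(0,\cdot)$ is also used there, when \cite[Lemma 5.2]{LS} is applied to the truncated coefficients. Both classes of environments in \cite{LS} are handled through a bound of the form \eqref{eq:mix}. That bound implies Condition \ref{cond:T} and, by a variance computation, statement (a). In view of Remark \ref{rem:young}, the implication (a)$\Rightarrow$(b) therefore contains \cite[Theorem 6.3]{LS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use $F^\eps(t,x)=f(x_t,Y_{t/\eps})$, $G^\eps(t,x)=g(x_t,Y_{t/\eps})$, $\bar F(t,x)=\bar f(x_t)$ and $\bar G(t,x)=\bar g(x_t)$. Clearly (b) implies (c).

\textbf{(a)$\Rightarrow$(b).} We verify \eqref{eq:weak} for $G^\eps$; the proof for $F^\eps$ is the same. Approximating the path by step functions, it suffices to show that
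\[
\int_s^tS_{t-r}\varphi_{r/\eps}\,dr\to0,\qquad\text{where }\varphi_r=(g(x,Y_r)-\bar g(x))k,\quad x\in\cH.
\]
Let $P_n$ project onto the first $n$ vectors of an orthonormal basis $(e_j)$ of $\cH$. Under either alternative of Condition \ref{cond:T}, the boundedness of $\varphi$ gives
\[
\lim_{n\to\infty}\sup_{\eps\le1}\int_s^t\E\|S_{t-r}(1-P_n)\varphi_{r/\eps}\|\,dr=0.
\]
It remains to treat $\int_s^t\ip{\varphi_{r/\eps},e_j}S_{t-r}e_j\,dr$. We approximate the continuous function $r\mapsto S_{t-r}e_j$ by step functions and apply (a). Theorem \ref{thm:cont} now gives (b).

\textbf{(c)$\Rightarrow$(a).} Let $X_0=x$. By Lemma \ref{lem:apriori} and $(\ast)$, $X^\eps\to\bar X$ in every $L^p(\Omega;\hC^\alpha)$. For $t=2^{-n}$, \eqref{eq:germ} and \eqref{eq:series} give
\[
X_t^\eps-\bar X_t=\int_0^tS_{t-r}\big(g(S_rx,Y_{r/\eps})-\bar g(S_rx)\big)\dd B_r+O(t)
\]
in $L^2$, uniformly in $\eps$. Pair this with $e$, and put $\chi_s=(g(x,Y_s)-\bar g(x))^*e$. Both $S$ and $S^*$ are strongly continuous, so Lemma \ref{lem:int}(i) shows that
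\begin{equation}\label{eq:small}
\limsup_{\eps\to0}\ \E\Big|\int_0^t\ip{\chi_{r/\eps},\mathfrak dB_r}\Big|^2=o(t^{2H})\qquad\text{as }t\to0.
\end{equation}
The kernel $(|s|^{2H-2}-t^{2H-2})_+$ is even, and it is convex and decreasing on $(0,\infty)$. By P\'olya's criterion it is positive definite. So the expectation in \eqref{eq:small} equals
\[
H(2H-1)\,\E\int_0^t\!\!\int_0^t\ip{Q\chi_{r/\eps},\chi_{r'/\eps}}|r-r'|^{2H-2}\,dr\,dr'\ \gtrsim\ t^{2H}\,\E\Big\|\frac\eps t\int_0^{t/\eps}Q^{1/2}\chi_s\,ds\Big\|^2.
\]
The upper limit of the last expectation as $\eps\to0$ does not depend on $t$. By \eqref{eq:small} it is zero. Since $\chi$ is bounded and $Q^{1/2}$ has dense range, (a) holds for $g$.

As in the first part of the proof, the second limit in \eqref{eq:weak} follows, and with it \eqref{eq:germconv}. Since $X^\eps\to\bar X$, Lemma \ref{lem:germ} gives $\cI(G^\eps,X^\eps)\to\cI(\bar G,\bar X)$. By \eqref{eq:mild}, therefore,
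\[
\int_0^tS_{t-r}\big(f(X_r^\eps,Y_{r/\eps})-\bar f(\bar X_r)\big)\,dr\to0
\]
in probability, and in $L^1$ by the moment bounds. Paired with $e$, this integral differs from $\int_0^t\ip{f(x,Y_{r/\eps})-\bar f(x),e}\,dr$ by $o(t)$ in $L^1$, uniformly in $\eps$. Dividing by $t$ and arguing as before proves (a) for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For bounded measurable $\varphi$ with values in a Hilbert space,
\[
\big\|\E[\varphi(Y_{t/\eps})\,|\,\cG_{r/\eps}]-\pi(\varphi)\big\|\le2\|\varphi\|_\infty\,\zeta,\qquad\zeta=\big\|\cL(Y_{t/\eps}\,|\,\cG_{r/\eps})-\pi\big\|_{\rm TV}.
\]
Apply this to $g(x_t,\cdot)k$ and $(g(x_t,\cdot)-g(x'_t,\cdot))k$, and likewise for $f$. This gives Condition \ref{cond:M}, and Theorem \ref{thm:quant} applies.
\end{proof}

\begin{example}[Both exponents are optimal]\label{ex:sharp}
Let $\cH=\cK=\R$, $Q=1$, $A=0$, $f=0$, $X_0=0$, and $g(x,y)=y$ for $y\in[-1,1]$. In both cases below $\bar X=0$.

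First let $Y$ be the stationary chain on $\{\pm1\}$ which jumps at rate one. Then \eqref{eq:mix} holds for every $\rho$, and
\[
\E|X_1^\eps|^2=H(2H-1)\int_0^1\!\!\int_0^1e^{-2|r-r'|/\eps}|r-r'|^{2H-2}\,dr\,dr'\gtrsim\eps^{2H-1}.
\]

Next let $Y_t=\mathbf 1_{\{t<T\}}$, where $\Prob(T>t)=(1+t)^{-\rho}$. This Markov process satisfies \eqref{eq:mix} with $\pi=\delta_0$, since the left-hand side equals $\Prob(T>t)$. Here $X_1^\eps=B_{1\wedge\eps T}$, so
\[
\|X_1^\eps\|_{L^p}\ge\Prob(T>1/\eps)^{1/p}\|B_1\|_{L^p}\gtrsim\eps^{\rho/p}.
\]
\end{example}

\begin{example}[Condition \ref{cond:T} cannot be omitted]
View $\cH=\ell^2(\mathbb N;\mathbb C)$ as a real Hilbert space, and let $Ae_n=i2^ne_n$. Put $Y_t=e^{it}e_n$ for $t\in[2^{n-1},2^n)$, $n\ge1$, and $Y_t=0$ for $t<1$. Take $f(x,y)=y$ on the unit ball, $g=0$ and $X_0=0$. Each block contributes a vector of norm at most $2$ to $\int_0^tY_s\,ds$, so (a) holds with $\bar f=0$. However, for $\eps=2^{-n}$ the $n$th coordinate of $X_1^\eps$ is
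\[
\int_{1/2}^1e^{i2^n(1-r)}e^{i2^nr}\,dr=\tfrac12e^{i2^n},
\]
so (c) fails.
\end{example}

\section{Application to Fully Coupled Systems}

Let $(Y_t)_{t\in\R}$ be stationary, ergodic, c\`adl\`ag and $\cG$-measurable. Let $A'$ generate a strongly continuous semigroup on a Hilbert space $\cU$, with $\|e^{tA'}\|\le e^{-\lambda t}$. We consider
\begin{equation}\label{eq:coupled}
\begin{aligned}
dX_t^\eps&=\big(AX_t^\eps+f(X_t^\eps,U_t^\eps,Y_{t/\eps})\big)\,dt+g(X_t^\eps,U_t^\eps,Y_{t/\eps})\,dB_t,\\
dU_t^\eps&=\eps^{-1}\big(A'U_t^\eps+b(X_t^\eps,U_t^\eps,Y_{t/\eps})\big)\,dt,
\end{aligned}
\end{equation}
with a $\cG$-measurable initial value $U_0$. A fast equation with additive Wiener, L\'evy or fractional noise takes this form after subtracting its stationary stochastic convolution $Y$, whenever the latter is c\`adl\`ag in $\cU$.

\begin{condition}\label{cond:fb}
The maps $f$, $gk$ and $b$ are Borel. Uniformly in $y$:
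\begin{enumerate}[label=(\roman*)]
\item $f$ is Lipschitz and $g$ is regular in $(x,u)$, and $f(0,u,y)$, $g(0,u,y)$ are bounded in $u$;
\item $b(0,0,y)$ is bounded, and $b$ has a bounded, $\gamma$-H\"older derivative in $(x,u)$;
\item $\|D_ub\|\le\lambda-\nu$ for some $\nu>0$.
\end{enumerate}
\end{condition}

For a continuous path $x$, let $U^x$ be the mild solution of the second line of \eqref{eq:coupled} with $x$ in place of $X^\eps$. We interpret the system as \eqref{eq:mild} with
\[
F^\eps(t,x)=f(x_t,U_t^x,Y_{t/\eps}),\qquad G^\eps(t,x)=g(x_t,U_t^x,Y_{t/\eps}).
\]
For $z\in\cH$, the contraction principle gives a unique bounded solution on $\R$ of
\[
\hat U^z_t=\int_{-\infty}^te^{(t-s)A'}b(z,\hat U^z_s,Y_s)\,ds.
\]
It is a measurable function of the shifted path $Y_{t+\cdot}$, and $\|\hat U_t^z\|\lesssim1+\|z\|$. As in \cite{PSX}, we average over this stationary solution:
\[
\bar f(z)=\E f(z,\hat U_0^z,Y_0),\qquad\bar g(z)k=\E\, g(z,\hat U_0^z,Y_0)k.
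\]

\begin{theorem}\label{thm:feedback}
Assume Condition \ref{cond:fb}.
\begin{enumerate}[label=(\roman*)]
\item For any strongly continuous semigroup $S$, the system \eqref{eq:coupled} has a unique solution. Its slow component converges to the solution of \eqref{eq:avg} in $L^p(\Omega;\hC^\alpha)$ for all $p<\infty$ and $\alpha<H$.
\item Suppose in addition that $S$ is analytic, that $\gamma=1$, that $f$ is regular, and that $X_0,U_0$ are deterministic. Suppose also that, with $\cG_s=\sigma(Y_r:r\le s)$,
\begin{equation}\label{eq:beta}
\E\big\|\cL\big((Y_r)_{r\ge t}\,|\,\cG_s\big)-\cL\big((Y_r)_{r\ge t}\big)\big\|_{\rm TV}\lesssim(1+t-s)^{-\rho},\qquad s\le t.
\end{equation}
Then the conclusions of Theorem \ref{thm:quant} hold. In particular, if $f,g$ are bounded and $\rho>p(H-\frac12)$, the $L^p$-error is $O(\eps^{H-1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U^1,\dots,U^4$ solve the fast equation on $[s,t]$ with inputs $x^1,\dots,x^4$. Write $z^i=(x^i,U^i)$ and
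\[
\Box z=z^1-z^2-z^3+z^4,\qquad\Pi=\|z^1-z^2\|\big(\|z^1-z^3\|+\|z^2-z^4\|\big)^\gamma.
\]
The mean value formula gives $\|\Box b\|\le(\lambda-\nu)\|\Box U\|+C\|\Box x\|+C\Pi$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:box}
\|\Box U_t\|\le e^{-\nu(t-s)/\eps}\|\Box U_s\|+\frac C\eps\int_s^te^{-\nu(t-r)/\eps}\big(\|\Box x_r\|+\Pi_r\big)\,dr.
\end{equation}
Taking $z^1=z^2$ gives the corresponding two-point estimate, without $\Pi$. Similarly, $\|U_t^x\|\lesssim1+\|U_0\|+\|x\|_t$.

(i) The two-point estimate and \eqref{eq:box} show that $x\mapsto U_t^x$ is Lipschitz continuous and satisfies \eqref{eq:four} for $\|\cdot\|_t$, with deterministic constants independent of $\eps$. Letting $s\to-\infty$, the same holds for $z\mapsto\hat U_0^z$. So $(F^\eps,G^\eps)$ and the averaged pair are admissible with common constants, and Theorem \ref{thm:wp} applies.

Fix a continuous path $x$ and $t>0$. The two-point estimate, with the inputs $x$ and the constant $x_t$, gives $U_t^x-\hat U_{t/\eps}^{x_t}\to0$. By dominated convergence we may therefore replace $U_r^x$ by $\hat U^{x_r}_{r/\eps}$ in \eqref{eq:weak}. The resulting coefficients have the form considered in Theorem \ref{thm:main}, with the stationary ergodic environment $t\mapsto Y_{t+\cdot}$ in Skorokhod space. Condition \ref{cond:T} holds by stationarity, and (a) holds by Birkhoff's theorem. So \eqref{eq:weak} holds, as shown in the proof of that theorem, and Theorem \ref{thm:cont} applies.

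(ii) We verify Condition \ref{cond:M} for $g$; the argument for $f$ is identical. The case $\tau\le1$ follows from admissibility, so let $\tau>1$. Let $x,x'$ be frozen at $r$, and put $m=\frac{r+t}2$ and $d=\|x-x'\|_1$. By analyticity, for $s\in[m,t]$,
\[
\|x_s-x_t\|\lesssim\|x\|_1\frac{t-s}{t-r},
\]
and the same holds for $x'$ and for $x-x'$.

Let $\tilde U^z$ solve the fast equation on $[m,t]$ with constant input $z$ and $\tilde U_m^z=0$. For $s\in[m,t]$, the two-point estimate gives
\begin{gather*}
\|U_s^x-\tilde U_s^{x_t}\|+\|U_s^{x'}-\tilde U_s^{x'_t}\|\lesssim\Gamma\,\omega_s,\qquad\|U_s^x-U_s^{x'}\|\lesssim d,\\
\text{where}\qquad\omega_s=e^{-\nu(s-m)/\eps}+\frac{t-s+\eps}{t-r}.
\end{gather*}
Note that $\omega_t+\eps^{-1}\int_m^te^{-\nu(t-s)/\eps}\omega_s\,ds\lesssim\tau^{-1}$. We apply \eqref{eq:box} on $[m,t]$ to $U^x,U^{x'},\tilde U^{x_t},\tilde U^{x'_t}$. Here $\|\Box U_m\|\lesssim d$ and $\|\Box x_s\|+\Pi_s\lesssim d\,\Gamma\omega_s$, so $\|\Box U_t\|\lesssim d\,\Gamma/\tau$.

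Put $\Phi(z)=g(z,\tilde U_t^z,Y_{t/\eps})$. The regularity of $g$ now gives
\begin{equation}\label{eq:loc}
\|G^\eps(t,x)-\Phi(x_t)\|\lesssim\frac\Gamma\tau,\qquad\|G^\eps(t,x)-G^\eps(t,x')-\Phi(x_t)+\Phi(x'_t)\|\lesssim\frac{d\,\Gamma}\tau.
\end{equation}
The same computation applies with $\hat U^{x_t}_{\cdot/\eps},\hat U^{x'_t}_{\cdot/\eps}$ in place of $U^x,U^{x'}$. Taking expectations there, we obtain \eqref{eq:loc} with $\bar G$ in place of $G^\eps$ and $\E\Phi$ in place of $\Phi$.

Finally, $\Phi$ depends only on $(Y_s)_{s\ge m/\eps}$, and it satisfies $\|\Phi(x_t)\|\lesssim\Gamma$ and $\|\Phi(x_t)-\Phi(x'_t)\|\lesssim d$. Let $\zeta$ be the total variation distance in \eqref{eq:beta} at the times $r/\eps$ and $m/\eps$, so that $\E\zeta\lesssim(1+\tau)^{-\rho}$. Given $\cG_{r/\eps}$, the conditional means of $\Phi(x_t)$ and of $\Phi(x_t)-\Phi(x'_t)$ differ from their means by $O(\Gamma\zeta)$ and $O(d\zeta)$, respectively. Together with the two versions of \eqref{eq:loc}, this is Condition \ref{cond:M}.
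\end{proof}

The exponent $H-\frac12$ is optimal here too. Indeed, the first system of Example \ref{ex:sharp} is of the form \eqref{eq:coupled} and satisfies \eqref{eq:beta} for every $\rho$.

\end{document}
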